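# Knot homology and the fractional Dehn twist coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a knot that is the closure of an $n$-strand braid with fractional Dehn twist coefficient $\omega$. We show that the reduced triply graded homology of $K$ has dimension at least $c_n|\omega|^{n-1}$, where $c_n>0$ depends only on $n$. No positivity of the braid is assumed. The exponent is optimal and equals the dimension of the punctual Hilbert scheme. We also show that the homology has dimension at least $2g(K)+1$. Hence only finitely many knots of a given braid index have homology of bounded dimension.

## 1. Introduction

### 1.1. Motivation

Oblomkov and Rozansky [OR1, OR3] realize the triply graded homology of a closed braid $\beta\in\mathfrak{Br}_n$ through a complex of sheaves on the Hilbert scheme of $n$ points in the plane; see also [GNR]. The full twist $\Delta^2$ acts as a line bundle [OR2]. For a knot the relevant locus is the punctual Hilbert scheme $Z_n$, of dimension $n-1$. One therefore expects the homology of the closure of $\Delta^{2k}\beta$ to grow like $k^{n-1}$.

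Such an asymptotic statement says nothing about an individual knot, because the range of $k$ where it applies depends on $\beta$. The twisting of a single braid is measured by its fractional Dehn twist coefficient $\omega(\beta)$. Braids with a given $\omega$ can have arbitrarily many crossings of both signs. The question is whether these crossings can cancel most of the homology created by the twisting.

The earlier bounds known to us for arbitrary braids are linear. Hedden and Mark [HeM] bound $|\omega|$ by the rank of Khovanov homology when $n$ is odd, and Ito [It1] bounds it by the genus. Feller and Hubbard [FH] recover $\omega$ from the invariant $\Upsilon$ of powers of $\beta$. Growth of degree $n-1$ is visible in families whose homology has been computed, such as torus knots [Me, HM, CGHM].

### 1.2. Main result

We write $\mathcal H(K)$ for the reduced triply graded Khovanov–Rozansky homology of a knot $K$ over $\mathbb C$. It is finite-dimensional.

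**Theorem 1.1.** *Let $n\ge3$, and let $K$ be a knot that is the closure of $\beta\in\mathfrak{Br}_n$ with $|\omega(\beta)|\ge 2n$. Then*
$$\dim\mathcal H(K)\ \ge\ \left(\frac{|\omega(\beta)|-2n}{8n^2}\right)^{n-1}.$$

Comparison with torus knots determines the order of the minimum.

**Corollary 1.2.** *For an integer $w\ge 2n$, let $\mu_n(w)$ be the least value of $\dim\mathcal H(K)$ over knots that are closures of $n$-braids with $|\omega|\ge w$. Then*
$$\left(\frac{w-2n}{8n^2}\right)^{n-1}\le\mu_n(w)\le(2nw)^{n-1}.$$

A complementary bound holds without any twisting.

**Theorem 1.3.** *Every knot satisfies $\dim\mathcal H(K)\ge 2g(K)+1$. If $K$ has braid index $b$, its crossing number is at most $2b\,(\dim\mathcal H(K)+b)$. In particular, only finitely many knots of a given braid index have homology of bounded dimension.*

Theorem 1.1 is the main contribution. Theorem 1.3, and Theorem 1.4 below, are short deductions from deep results of other authors. All three concern the size of the homology, and they fall short of describing it, or the underlying sheaf, for a general braid. We do not determine the best constant in Theorem 1.1, and our bound has content only when $|\omega|$ exceeds about $8n^2$.

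### 1.3. Sheaves on Hilbert schemes

For quasipositive braids, the irreducibility of $Z_n$ gives a better constant.

**Theorem 1.4.** *Let $\beta\in\mathfrak{Br}_n$ be quasipositive and $k\ge0$. If the closure $K$ of $\Delta^{2k}\beta$ is a knot, then*
$$\dim\mathcal H(K)\ge\dim H^0(Z_n,\mathcal O(k))=\frac1{kn+1}\binom{(k+1)n}{n}.$$

That proof starts from a distinguished class in the homology of $\beta$, which a general braid need not have. For Theorem 1.1 we use symmetries instead. The Hamiltonians $x^k$ for $2\le k\le n$ and $x^{j+1}y$ for $1\le j\le n-2$ give vector fields on $Z_n$. Their brackets resemble those of a Heisenberg algebra with center $x^n$. This picture is only a guide, and we construct the corresponding operators algebraically.

### 1.4. Braids and Koszul complexes

We work with a finite-dimensional version $\widetilde{\mathcal H}(\beta)$ of the homology, defined for every braid. It carries commuting operators $F_2,\dots,F_n$ and operators $L_j$ with $[L_j,F_k]=kF_{k+j}$. The $F_k$ are the tautological classes of Gorsky, Hogancamp and Mellit [GHM]. The $L_j$ are the Witt operators of Khovanov and Rozansky [KR]. For Hamiltonian symmetries of the homology of $T(n,n+1)$ see [GM]. The central step is the following.

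**Theorem 1.5.** *Let $n\ge3$ and $\omega(\beta)\ge 2n+1$. For a suitable word representing $\beta$, there is $d$ with*
$$d+1\ge\frac{\omega(\beta)-2n}{2n+1}\qquad\text{and}\qquad F_n^{\,d}\ne0\ \text{ on }\widetilde{\mathcal H}(\beta).$$

To prove it we deform a Koszul complex by the potential $x^n$ and measure the position of a surviving class. This measurement is modelled on Rasmussen's spectral sequence $E(-1)$ [Ra] and on Ballinger's use of it [Ba]. The reduction to a model braid by deleting positive crossings follows Plamenevskaya [Pl] and Feller–Hubbard [FH].

### 1.5. Structure of the paper

Section 2 introduces the complexes, and Section 3 constructs the operators. Section 4 converts the nonvanishing of $F_n^d$ into a dimension bound. Section 5 defines the depth of a braid word and compares it with $\omega$. Theorems 1.5 and 1.1 are proved in Section 6, and the remaining statements in Section 7.

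## 2. Basic complexes

In this section we fix conventions and prove the acyclicity statements needed later. Throughout Sections 2–6 we assume $n\ge3$.

### 2.1. Notations, conventions

A braid is *$\sigma$-positive* if it has a word in which the generator of smallest index occurs, and occurs only with positive exponents. Dehornoy's total order [De] sets $\beta<\beta'$ when $\beta^{-1}\beta'$ is $\sigma$-positive. Let $[\beta]$ be the largest $k$ with $\Delta^{2k}\le\beta$. By Malyutin [Ma],
$$\omega(\beta)=\lim_{m\to\infty}[\beta^m]/m,\qquad [\beta]\le\omega(\beta)\le[\beta]+1. \tag{2.1}$$
Taking the mirror image changes the sign of $\omega$.

Put $R=\mathbb C[x_1,\dots,x_n]$ and $Q=R\otimes R=\mathbb C[x,x']$, with all variables of internal degree $1$. Let $\mathfrak m\subset Q$ be the homogeneous maximal ideal. Define
$$\pi_k=\sum_i (x_i^k-x_i'^k),\qquad I=(\pi_1,\dots,\pi_n),\qquad S=Q/I=R\otimes_{R^{S_n}}R .$$
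Every $\pi_k$ lies in $I$.

We write $R_w$ for the ring of functions on the graph of $w\in S_n$, and $B_i=R\otimes_{R^{s_i}}R$. A *Bott–Samelson bimodule* is a tensor product over $R$ of bimodules $B_i$. It is an $S$-module, and it is free over $R$ on either side.

### 2.2. Rouquier complexes

In $B_i$ put $\lambda=x_i-x_i'$ and $\tau=x_i-x_{i+1}'$. Each generates the annihilator of the other, and
$$B_i/(\lambda)=R,\qquad B_i/(\tau)=R_{s_i}.$$

Let $h$ be an odd variable of homological and internal degree $1$. Define the commutative dg algebra
$$N_i=B_i[h]/(\lambda h)=B_i\oplus Rh,\qquad dh=\tau .$$
Set $C(\sigma_i^{-1})=N_i$. Let $C(\sigma_i)$ be the complex $B_i\to R$ given by the quotient map. Place its terms in homological degrees $0$ and $-1$, with both generators in internal degree $-1$.

These are the Rouquier complexes [Ro], normalized to have homology $R_{s_i}$ in degree zero. Both are dg modules over $N_i$. On $C(\sigma_i)$, the element $h$ acts by the map $\tau\colon R\to B_i$.

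For a word $\beta=\sigma_{i_1}^{\pm1}\cdots\sigma_{i_l}^{\pm1}$ put
$$C(\beta)=C(\sigma_{i_1}^{\pm1})\otimes_R\cdots\otimes_RC(\sigma_{i_l}^{\pm1}),\qquad N(\beta)=N_{i_1}\otimes_R\cdots\otimes_RN_{i_l}.$$
Then $N(\beta)$ is a commutative dg $S$-algebra in nonnegative homological degrees, and $C(\beta)$ is a dg module over it. By the Künneth formula both have homology $R_w$, where $w$ is the permutation of $\beta$. Up to homotopy, $C(\beta)$ depends only on the braid.

### 2.3. Koszul complexes

For a bounded complex $(M,d)$ of graded $Q$-modules define
$$\operatorname{Kos}(M)=M\otimes\Lambda[\varepsilon_1,\dots,\varepsilon_n,\varepsilon_1',\dots,\varepsilon_n'],\qquad \partial\varepsilon_i=x_i,\quad\partial\varepsilon_i'=x_i',\qquad D=d+\partial .$$
The odd variables have internal degree $1$. We denote the homological degree in $M$ by $p$, the exterior degree by $r$, and the internal degree by $\deg$. Put
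$$\delta=\deg-p-r.$$
The differential $D$ raises $\delta$ by $1$.

For $M=C(\beta)$ or $M=N(\beta)$, the $D$-homology is $\operatorname{Tor}^Q(R_w,\mathbb C)$. This is an exterior algebra on $n$ generators of homological and internal degree $1$. Hence
$$H(\operatorname{Kos}(M),D)\ \text{ lies in }\ \delta=0,\quad 0\le p+r\le n. \tag{2.2}$$

Taking homology in two steps gives the finite-dimensional space
$$\widetilde{\mathcal H}(\beta)=H\big(H(\operatorname{Kos}(C(\beta)),\partial),d\big).$$
It vanishes for $r>n$, because the terms of $C(\beta)$ have projective dimension $n$ over $Q$.

**Lemma 2.1.** *If the closure of $\beta$ is a knot $K$, then $\dim\widetilde{\mathcal H}(\beta)\le2^n\dim\mathcal H(K)$.*

*Proof.* The Hochschild homology of a Bott–Samelson bimodule $M$ is free over $R$ [Ra, Section 4]. So $\operatorname{Tor}^Q(M,\mathbb C)=\operatorname{HH}(M)\otimes_R\mathbb C$, naturally in $M$.

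Let $\operatorname{HHH}$ be the homology of the complex of free $R$-modules $\operatorname{HH}(C(\beta))$. We obtain a spectral sequence from $\operatorname{Tor}^R(\operatorname{HHH},\mathbb C)$ to $\widetilde{\mathcal H}(\beta)$. For a knot,
$$\operatorname{HHH}\cong\mathcal H(K)\otimes\mathbb C[x]\otimes\Lambda[\theta], \tag{2.3}$$
with every $x_i$ acting as $x$ [Kh, Ra]. Thus the initial page has dimension $2\cdot2^{n-1}\dim\mathcal H(K)$. ∎

### 2.4. Deformed Koszul complexes

Define
$$\zeta_k=\sum_i(x_i^{k-1}\varepsilon_i-x_i'^{\,k-1}\varepsilon_i').$$
Since $\partial\zeta_k=\pi_k$, this is a cycle in $\operatorname{Kos}(S)$. Its class in $\operatorname{Tor}_1^Q(S,\mathbb C)=I/\mathfrak mI$ is that of $\pi_k$, and $\delta(\zeta_k)=k-1$.

Introduce a variable $z$ with $\delta(z)=2-n$. For a bounded complex $M$ of graded $S$-modules put
$$D_z=D+z\zeta_n,\qquad \mathsf H(M)=H\big(\operatorname{Kos}(M)[z^{\pm1}],D_z\big).$$
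The differential $D_z$ raises $\delta$ by $1$. It lowers $p+r-2e$ by $1$, where $e$ is the exponent of $z$.

**Lemma 2.2.**

1. *The functor $\mathsf H$ sends quasi-isomorphisms to isomorphisms.*
2. *If the terms of $M$ are finitely generated free $S$-modules, then $\mathsf H(M)=0$.*
3. *Suppose the terms of $M$ are finite sums of Bott–Samelson bimodules, each with at least one factor $B_i$. Then $\operatorname{Kos}(M)[z^{\pm1}]$ is acyclic for $D_z+\zeta_2$.*

*Proof.* (1) Let $M$ be acyclic, and choose a $\mathbb C$-linear contracting homotopy $\eta$. Then $[D_z,\eta]$ is the identity plus an operator that raises $p$. It is both invertible and null-homotopic, so $\mathsf H(M)=0$. Apply this to a cone.

For (2) and (3), filtering by $p$ reduces us to a single module $M$. Choose a homogeneous contraction of $(\operatorname{Kos}(M),\partial)$ onto the finite-dimensional space $T=\operatorname{Tor}^Q(M,\mathbb C)$. The homotopy and the perturbation both raise $r$, so the perturbation lemma applies.

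It gives a differential on $T[z^{\pm1}]$. Its component of lowest internal degree is $z\zeta_n$ in case (2) and $\zeta_2$ in case (3). It suffices to show that this component is exact.

In case (2) this is clear, since $\operatorname{Tor}^Q(S,\mathbb C)=\Lambda[\zeta_1,\dots,\zeta_n]$.

In case (3) let $M$ have $l\ge1$ factors. It is a quotient of the polynomial ring $P$ in the $n+2l$ edge variables of its diagram. Each factor contributes two relations: the first and second power sums of its two left variables equal those of its two right variables. Since $M$ has Krull dimension $n$, these relations form a regular sequence.

Let $\widetilde P\to M$ be the corresponding Koszul resolution. Let $\kappa_1,\dots,\kappa_l$ be its odd generators for the quadratic relations. Then $\sum_c d\kappa_c=\pi_2$, so $\zeta_2-\sum_c\kappa_c$ is a cycle of $\operatorname{Kos}(\widetilde P)$ lifting $\zeta_2$.

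The odd derivation $-\partial/\partial\kappa_1$ anticommutes with the differential and sends this cycle to $1$. It therefore induces a contracting homotopy for multiplication by $\zeta_2$ on $T$. ∎

## 3. Operators on the homology

In this section we fix a word $\beta$ and write $C=C(\beta)$, $N=N(\beta)$. We construct the operators from the action of $N$ on $C$, and then use them to trivialize the deformation $D_z$.

### 3.1. Tautological classes

For $k\ge2$ the cycle $\zeta_k$ has $\delta\neq0$. By (2.2) we can choose
$$U_k\in\operatorname{Kos}(N),\qquad DU_k=\zeta_k,$$
with $\deg=k$ and $p+r=2$. Then $\delta(U_k)=k-2$, and $U_k$ is nilpotent.

Filter $\operatorname{Kos}(N)$ by $p$. This gives a first-quadrant spectral sequence $E^\bullet_{p,r}$. The page $E^2$ is a graded commutative algebra acting on $\widetilde{\mathcal H}(\beta)$. The component of $U_k$ with $r=0$ defines a class
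$$F_k\in E^2_{2,0},\qquad d^2F_k=[\zeta_k]\in E^2_{0,1}.$$
The $F_k$ act on $\widetilde{\mathcal H}(\beta)$ as commuting operators. They raise $p$ by $2$, so they are nilpotent.

### 3.2. Witt operators

For $j\ge1$ consider the derivation
$$L_j=\sum_i\left(x_i^{j+1}\frac{\partial}{\partial x_i}+x_i'^{\,j+1}\frac{\partial}{\partial x_i'}\right)$$
of $Q$. It preserves the ideals defining $B_i$ and $R$, and the principal ideals $(\lambda)$ and $(\tau)$.

It acts termwise on $C(\sigma_i)$. It extends to $N_i$ by $L_jh=(L_j\tau/\tau)h$. Both actions commute with $d$ and obey the Leibniz rule for the $N_i$-module structures.

Extend $L_j$ to $N$ and $C$ by the Leibniz rule, and to their Koszul complexes by
$$L_j\varepsilon_i=x_i^j\varepsilon_i,\qquad L_j\varepsilon_i'=x_i'^{\,j}\varepsilon_i'.$$
Now $L_j$ preserves $p$ and $r$, and commutes with $d$ and $\partial$. So it acts compatibly on $E^\bullet$ and on $\widetilde{\mathcal H}(\beta)$.

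**Proposition 3.1.** *On $\widetilde{\mathcal H}(\beta)$ we have $[L_j,F_k]=kF_{k+j}$, and $F_k=0$ for $k>n$.*

*Proof.* The kernel of $d^2\colon E^2_{2,0}\to E^2_{0,1}$ is $E^\infty_{2,0}$. By (2.2) it vanishes in internal degrees at least $3$.

Direct calculation gives $L_j\zeta_k=k\zeta_{k+j}$. Hence $L_j(F_k)-kF_{k+j}$ lies in this kernel, and so is zero.

The ideal $I$ is generated in degrees at most $n$. For $k>n$ we therefore have $\pi_k\in\mathfrak mI$. Then $[\zeta_k]=0$, and $F_k=0$ follows in the same way. ∎

### 3.3. Trivialization of the deformation

From $DU_n=\zeta_n$ we get
$$D\circ\exp(zU_n)=\exp(zU_n)\circ D_z.$$
The operator $\exp(zU_n)$ is invertible, polynomial in $z$, and of $\delta$-degree zero. It gives an isomorphism
$$H(\operatorname{Kos}(C)[z],D_z)\cong H(\operatorname{Kos}(C),D)\otimes\mathbb C[z]. \tag{3.1}$$
Under (3.1) the chain map
$$\nabla=\frac{\partial}{\partial z}+U_n$$
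corresponds to $\partial/\partial z$.

We call a class in $\mathsf H(C)$ *flat* if it has $\delta=0$. By (2.2) and (3.1), flat classes lie in the submodule $H(\operatorname{Kos}(C)[z],D_z)$ and are killed by $\nabla$. Setting $z=0$ identifies them with $H(\operatorname{Kos}(C),D)$.

## 4. A dimension estimate

This section is linear algebra. The argument adapts the usual proof of Bernstein's inequality to a nilpotent central element.

**Proposition 4.1.** *Let $V$ be a finite-dimensional space with commuting operators $F_2,\dots,F_n$ and operators $L_1,\dots,L_{n-2}$. Suppose $[L_j,F_k]=kF_{k+j}$, where $F_k=0$ for $k>n$. If $F_n$ is nilpotent and $F_n^d\ne0$, then*
$$\dim V\ge\frac{(d+1)^{n-1}}{(n-1)\sqrt{(2n-3)!}} .$$

Note that $F_n$ commutes with all the operators. No relations among the $L_j$ are assumed.

### 4.1. Independence of monomials

**Lemma 4.2.** *If $F_n^e\neq0$, the operators*
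$$L_1^{b_1}\cdots L_{n-2}^{b_{n-2}}F_2^{c_2}\cdots F_n^{c_n}$$
*of total degree at most $e$ are linearly independent.*

*Proof.* Encode combinations of these ordered monomials by polynomials in commuting symbols $\ell_j,f_k$. Suppose a nonzero polynomial $P$ of degree at most $e$ gives the zero operator. Choose it with the least degree $b$ in the $\ell_j$, and let $P_b$ be its part of that degree.

Take the commutator with $F_k$ and move all the $F$'s to the right. The remaining $L$'s stay in order. We get a relation of total degree at most $e$ and of $\ell$-degree at most $b-1$. Its part of $\ell$-degree $b-1$ is
$$k\sum_{j\le n-k}f_{k+j}\,\frac{\partial P_b}{\partial\ell_j}.$$

If $b>0$, let $j$ be the least index for which $\ell_j$ occurs in $P_b$, and take $k=n-j$. The displayed expression becomes $kf_n\,\partial P_b/\partial\ell_j\ne0$. This contradicts the choice of $P$.

So $P$ involves only the $f_k$. Choose such a $P$ with the least degree in $f_2,\dots,f_{n-1}$. If this degree is positive, let $k$ be the least index for which $f_k$ occurs. The commutator with $L_{n-k}$ gives the nonzero relation $kf_n\,\partial P/\partial f_k$, again a contradiction.

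Thus $P$ is a nonzero polynomial in $f_n$ of degree at most $e$. This is impossible, because $F_n$ is nilpotent and $F_n^e\ne0$. ∎

### 4.2. Proof of Proposition 4.1

Increasing $d$, we may assume $F_n^{d+1}=0$. For $0\le e\le d$ put
$$V_e=F_n^{d-e}V,\qquad v_e=\dim V_e/F_nV_e.$$
All the operators preserve $V_e$. On it $F_n$ has $v_e$ Jordan blocks, the largest of size $e+1$. Its commutant therefore has dimension at most $(e+1)v_e^2$.

Lemma 4.2, applied to $V_e$, gives
$$(e+1)v_e^2\ge\binom{e+2n-3}{2n-3}\ge\frac{(e+1)^{2n-3}}{(2n-3)!}.$$
Hence $v_e\ge(e+1)^{n-2}/\sqrt{(2n-3)!}$. To finish, use $\dim V=\sum_ev_e$ and
$$\sum_{e=0}^d(e+1)^{n-2}\ge\frac{(d+1)^{n-1}}{n-1}.\qquad∎$$

## 5. Depth of a braid word

We say that a word $\beta$ has *depth at least $m$* if some nonzero flat class in $\mathsf H(C(\beta))$ has a representative involving only powers $z^e$ with $e\le-m$. In this section we prove the following.

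**Proposition 5.1.** *A braid with $[\beta]=k\ge0$ has a word of depth at least $k-2n$.*

### 5.1. Inserting a crossing

**Lemma 5.2.** *Let $\beta'$ be obtained by inserting a letter $\sigma_i$ anywhere in $\beta$. If $\beta$ has depth at least $m$, so does $\beta'$.*

*Proof.* The inclusion of the term $R$ into $C(\sigma_i)$ gives an injective chain map $\alpha\colon C(\beta)\to C(\beta')$. It lowers both $p$ and $\deg$ by $1$, so it preserves $\delta$.

Every term of its cokernel contains the factor $B_i$. By Lemma 2.2(3), $\alpha$ induces a quasi-isomorphism of the Koszul complexes over $\mathbb C[z^{\pm1}]$ with differential $D_z+\zeta_2$.

Let $U_2$ and $U_2'$ be the elements of Section 3.1 for $\beta$ and $\beta'$. We have
$$D_z\circ\exp(U_2)=\exp(U_2)\circ(D_z+\zeta_2),$$
and likewise for $U_2'$. Hence
$$\exp(U_2')\circ\alpha\circ\exp(-U_2)$$
induces an isomorphism $\mathsf H(C(\beta))\to\mathsf H(C(\beta'))$. This map has $\delta$-degree zero and does not involve $z$. It therefore preserves both flatness and the bound on exponents. ∎

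The lemma has no error term, so it can be applied any number of times.

### 5.2. Braids on fewer strands

**Lemma 5.3.** *Suppose the word $\gamma$ does not contain $\sigma_1^{\pm1}$. Then every flat class in $\mathsf H(C(\gamma))$ has a representative with $e\le n$.*

*Proof.* The complex $C(\gamma)$ consists of modules over $S'=Q/I'$. Here $I'$ is generated by $x_1-x_1'$ and by the sums $\sum_{i\ge2}(x_i^k-x_i'^k)$ for $1\le k\le n-1$.

The element $\pi_n$ lies in $I'$ and has larger degree than these generators. So $\pi_n\in\mathfrak mI'$. Therefore $\zeta_n=\partial Y$ for some $Y\in\operatorname{Kos}(S')$ with $r=2$ and $\deg=n$.

We may use $Y$ in place of $U_n$ in Section 3.3. The flat classes are then represented by $\exp(-zY)c$, with $c$ a $D$-cycle. Since $r\le 2n$, we have $Y^{n+1}=0$. ∎

### 5.3. Full twists

Represent the half twist $\Delta$ by a positive reduced word. The role of $S$ for powers of the full twist is familiar from [AH].

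**Lemma 5.4.** *Every flat class in $\mathsf H(C(\Delta^{2k}))$ has a representative with $e\le n-k$.*

*Proof.* Let $C'\subset C(\Delta)$ be the subcomplex with $p\le-1$. The quotient is the Bott–Samelson bimodule $M$ of a reduced word for the longest element $w_0$. The inclusion of the homology $R_{w_0}\subset M$ defines a quasi-isomorphism $R_{w_0}\to C(\Delta)$.

By Soergel [So], $M$ is the sum of a shifted copy of $S$ and of bimodules supported on the graphs of elements $w\ne w_0$. The latter are free over $R$, so they receive no nonzero map from $R_{w_0}$. Thus $R_{w_0}\to M$ factors through $S$.

Let $X,X'$ be bounded complexes of sums of Bott–Samelson bimodules, and write tensor products over $R$ by juxtaposition. Since $B_iS$ and $SB_i$ are free over $S$, so are the terms of $XSX'$. By Lemma 2.2(1) and (2), the map
$$\mathsf H(X\,C(\Delta)\,X')\longrightarrow\mathsf H(XMX')$$
factors through $\mathsf H(XSX')=0$. The long exact sequence shows that
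$$\mathsf H(XC'X')\longrightarrow\mathsf H(X\,C(\Delta)\,X')$$
is surjective.

Apply this to the $2k$ factors of $C(\Delta^{2k})$ in turn. Every class then has a representative with $p\le-2k$.

By (2.2) and (3.1), the flat classes are spanned by classes that are homogeneous for $p+r-2e$, with a nonnegative value. In a homogeneous representative we get
$$2e\le p+r\le-2k+2n.\qquad∎$$

### 5.4. Products

**Lemma 5.5.** *Suppose that all flat classes for $\gamma_1$ have representatives with $e\le e_1$, and all flat classes for $\gamma_2$ have representatives with $e\le e_2$. Then $\gamma_1\gamma_2$ has depth at least $-e_1-e_2$.*

*Proof.* Put $C_i=C(\gamma_i)$, and let $y_1,\dots,y_n$ be the middle variables acting on $C_1\otimes_RC_2$. Introduce odd variables $\nu_i$ with $\partial\nu_i=y_i$. Consider the composite
$$\Phi\colon\operatorname{Kos}(C_1)\otimes_{\mathbb C}\operatorname{Kos}(C_2)\longrightarrow\operatorname{Kos}(C_1\otimes_RC_2)\otimes\Lambda[\nu]\longrightarrow\operatorname{Kos}(C_1\otimes_RC_2).$$
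The first map sends both $\varepsilon_i'\otimes1$ and $1\otimes\varepsilon_i$ to $\nu_i$. The second takes the coefficient of $\nu_1\cdots\nu_n$.

Both maps commute with $D$ and preserve $\delta$. The middle terms of $\zeta_n\otimes1+1\otimes\zeta_n$ cancel, leaving $\zeta_n$. So $\Phi$ also commutes with $D_z$.

We claim that $\Phi$ is nonzero on $D$-homology. Each $C_i$ is split as a complex of left $R$-modules and as a complex of right $R$-modules. Truncation connects it to its homology $R_{w_i}$ by quasi-isomorphisms of complexes that are free on either side. Since $\Phi$ is natural, we may replace $C_i$ by $R_{w_i}$.

Write the relations of $R_{w_1}$ as $x_i'=x_{w_1(i)}$. Then
$$\Phi\Big(\prod_i(\varepsilon_{w_1(i)}-\varepsilon_i')\otimes1\Big)=\pm1,$$
and $1$ is a nonzero class. This proves the claim.

Setting $z=0$ now shows that there are flat classes $\xi_1,\xi_2$ for which $\Phi(\xi_1\otimes\xi_2)$ is a nonzero flat class. Apply $\Phi$ to their given representatives. ∎

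### 5.5. Proof of Proposition 5.1

The braid $\Delta^{-2k}\beta$ is trivial or $\sigma$-positive. So it has a word $\gamma'$ that does not contain $\sigma_1^{-1}$. Let $\gamma$ be obtained from $\gamma'$ by deleting every letter $\sigma_1$.

By Lemmas 5.3–5.5, the word $\Delta^{2k}\gamma$ has depth at least $k-2n$. By Lemma 5.2, so does $\Delta^{2k}\gamma'$, which represents $\beta$. ∎

## 6. Lower bound for the homology

We first show that depth forces a long string for $F_n$, and then assemble the estimates.

### 6.1. Depth and the top tautological class

**Proposition 6.1.** *If a word $\beta$ has depth at least $m\ge0$, then $F_n^d\neq0$ on $\widetilde{\mathcal H}(\beta)$ for some $d$ with $d+1\ge(m+1)/(2n+1)$.*

*Proof.* Write $\mathcal K=\operatorname{Kos}(C(\beta))$, and let $\xi$ be a flat class as in the definition of depth.

*Step 1.* For $0\le j\le m$, the nonzero class $z^j\xi\in H(\mathcal K[z],D_z)$ has a representative independent of $z$.

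Indeed, it has a representative $c_+\in\mathcal K[z]$. After localization it also has a representative $c_-$ with $e\le0$. Write
$$c_+-c_-=D_z(b_++b_-),$$
where $b_+$ has $e\ge0$ and $b_-$ has $e<0$. Then
$$c_+-D_zb_+=c_-+D_zb_-.$$
The left side has $e\ge0$ and the right side has $e\le0$, so this is the required representative.

*Step 2.* We construct a filtration whose first page is $\widetilde{\mathcal H}(\beta)[z]$.

Let $G^r\subset\mathcal K$ be spanned by the $\partial$-cycles of exterior degree $r$ and by all elements of larger exterior degree. These subspaces form a finite decreasing filtration by $D$-subcomplexes.

The natural projection from $G^r/G^{r+1}$ to $H_r(\mathcal K,\partial)$ is a quasi-isomorphism. So the homology of $G^r/G^{r+1}$ is the part of $\widetilde{\mathcal H}(\beta)$ in exterior degree $r$. Moreover
$$\zeta_nG^r\subset G^{r+1},\qquad U_nG^r\subset G^r.$$
Under the projection, $U_n$ acts through its component of exterior degree zero. Hence it induces $F_n$ on this homology.

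Define an increasing filtration of $\mathcal K[z]$ by
$$\mathcal G_s=\sum_{e-2r\le s}z^eG^r.$$
It is exhaustive and bounded below. The operators $D$ and $U_n$ preserve it, while $z\zeta_n$ and $\partial/\partial z$ lower $s$ by $1$.

The first page of the spectral sequence for $D_z$ is therefore $\widetilde{\mathcal H}(\beta)[z]$, and $\nabla$ acts on it as $F_n$. This page vanishes for $s<-2n$, since $\widetilde{\mathcal H}(\beta)$ vanishes for $r>n$.

*Step 3.* Let $s_j$ be the least $s$ such that $z^j\xi$ has a representative in $\mathcal G_s$. Steps 1 and 2 give $-2n\le s_j\le0$ for $0\le j\le m$. Since $\nabla(z^j\xi)=jz^{j-1}\xi$, we also have
$$s_0\le s_1\le\dots\le s_m.$$

There are only $2n+1$ possible values. So $s_j=\dots=s_{j+d}$ for some $j$ and some $d$ with $d+1\ge(m+1)/(2n+1)$.

Then $\nabla^d$ is nonzero on the associated graded of $H(\mathcal K[z],D_z)$. That space is a subquotient of the first page, compatibly with $\nabla$. Hence $F_n^d\ne0$. ∎

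### 6.2. Proof of Theorem 1.5

By (2.1), $k=[\beta]\ge\omega(\beta)-1\ge2n$. Apply Propositions 5.1 and 6.1 with $m=k-2n$. Then $m+1\ge\omega(\beta)-2n$, which gives the stated bound on $d$. ∎

### 6.3. Proof of Theorem 1.1

The reduced homologies of a knot and of its mirror image are dual [GHMN]; see also [NS, Section 2.2]. So we may assume $\omega=\omega(\beta)>0$. For $\omega<2n+1$ the asserted bound is less than $1$, and there is nothing to prove.

Otherwise Theorem 1.5, Propositions 3.1 and 4.1, and Lemma 2.1 give
$$\dim\mathcal H(K)\ge\frac{(\omega-2n)^{n-1}}{2^n\,(2n+1)^{n-1}\,(n-1)\sqrt{(2n-3)!}} .$$

The inequality of arithmetic and geometric means gives $(2n-3)!\le(n-1)^{2n-3}$. So the denominator is at most
$$2\sqrt{n-1}\,\big(2(n-1)(2n+1)\big)^{n-1}\le2^{n-1}(4n^2)^{n-1}=(8n^2)^{n-1}.\qquad∎$$

## 7. Connections with other knot invariants

### 7.1. Torus knots

*Proof of Corollary 1.2.* The lower bound is Theorem 1.1. For the upper bound take $(\sigma_1\cdots\sigma_{n-1})^{nw+1}$. This braid has $\omega=w+1/n$ and closes to $T(n,nw+1)$.

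By Mellit's formula [Me], the reduced homology of this knot has dimension $\sum_\rho2^{c(\rho)}$. Here $\rho$ runs over the partitions under the diagonal of an $n\times(nw+1)$ rectangle, and $c(\rho)$ counts their removable boxes.

Such a partition has at most $n-1$ rows, each shorter than $nw$. So the sum is at most $(2nw)^{n-1}$. ∎

### 7.2. Genus and crossing number

Normalize the gradings so that the Euler characteristic of $\mathcal H(K)$ is the HOMFLY-PT polynomial $P(a,q)$. We take $P(q,q)=1$, with $P(1,q)$ the Alexander polynomial in $q^2$. We use two results.

* There is an operator on $\mathcal H(K)$ that preserves the $a$-degree and raises the $q$-degree by $4$. Its $j$-th power is an isomorphism from $q$-degree $-2j$ to $q$-degree $2j$ [GHM].
* The dimension of $\mathcal H(K)$ in $q$-degree $2j$ is at least that of $\widehat{HFK}(K)$ in Alexander degree $j$ [BPRW].

*Proof of Theorem 1.3.* Put $g=g(K)$. Knot Floer homology is nonzero in Alexander degree $g$ [OS]. So $\mathcal H(K)$ is nonzero in some $(a,q)$-bidegree $(i,2g)$. By the first result it is nonzero in all the bidegrees
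$$(i,-2g),\ (i,-2g+4),\ \dots,\ (i,2g).$$

Grade $\mathcal H(K)$ by the sum of the two degrees. We have found $g+1$ distinct nonzero graded pieces. Since $P(q,q)=1$, every piece of nonzero degree has Euler characteristic zero. So all but at most one of these pieces have dimension at least $2$. This gives $\dim\mathcal H(K)\ge2g+1$.

Ito's quantitative form of the Birman–Menasco finiteness theorem [It2] bounds the crossing number by
$$\max(2b-5,\,5/3)\,(2g-1+b).$$
The remaining assertions follow. ∎

The genus bound is attained by $T(2,2g+1)$. The restriction on the braid index cannot be removed, since infinitely many Kanenobu knots have the same triply graded homology [Lo].

### 7.3. Quasipositive braids

Let $A(\gamma)$ be the space of homotopy classes of maps $R\to C(\gamma)$ of all degrees. This is the row of the unreduced homology in Hochschild cohomological degree zero. Tensor product gives maps $A(\gamma)\otimes A(\gamma')\to A(\gamma\gamma')$. Put $\bar A(\gamma)=\mathbb C\otimes_RA(\gamma)$.

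Let $J\subset\mathbb C[x,y]$ be the ideal generated by the polynomials in $n$ pairs of variables that alternate under $S_n$. We use the algebra isomorphisms
$$\bigoplus_{k\ge0}\bar A(\Delta^{2k})\cong\bigoplus_{k\ge0}J^k/(x,y)J^k\cong\bigoplus_{k\ge0}H^0(Z_n,\mathcal O(k)). \tag{7.1}$$
The first is due to Gorsky and Hogancamp [GH]. The second, and the dimension formula in Theorem 1.4, are due to Haiman [Ha1, Ha2]. The scheme $Z_n$ is reduced and irreducible [Br, Ha1], so this algebra is a domain.

*Proof of Theorem 1.4.* The inclusion $R\to C(\sigma_i)$ is an element of $A(\sigma_i)$. Conjugating and multiplying these elements, we attach a class $\alpha_\gamma\in A(\gamma)$ to a quasipositive factorization of any braid $\gamma$.

Consider the monoidal functor that sends a Soergel bimodule to the multiplicity space of its summand $R$. It makes each inclusion $R\to C(\sigma_i)$ an isomorphism up to shift, hence also each $\alpha_\gamma$. It kills multiples of the $x_i$. Therefore $\alpha_\gamma$ is nonzero in $\bar A(\gamma)$.

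Suppose $\beta$ is a product of $l$ conjugates of generators. Since $\sigma_i^{-1}\Delta^2$ is positive, the braid $\gamma=\beta^{-1}\Delta^{2l}$ is quasipositive. The composite
$$\bar A(\Delta^{2k})\xrightarrow{\ \cdot\,\alpha_\beta\ }\bar A(\Delta^{2k}\beta)\xrightarrow{\ \cdot\,\alpha_\gamma\ }\bar A(\Delta^{2k+2l})$$
is multiplication by a nonzero element of the domain (7.1). So the first map is injective.

By (2.3), the middle space is a single row of $\mathcal H(K)$. This proves the bound. ∎
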